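\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Scalar condensate in a rotating frame: a flux tube lies below
the uniform field for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the condensate of a charged scalar field in a rigidly rotating
cylinder of radius $R$ with a Dirichlet wall and an external magnetic field.
Bordag and Voskresensky found numerically, for single vortices at one value
of the mass and of the flux, that a thin flux tube gives a lower condensate
energy than a uniform field. We prove this inequality for the true ground
states, without any symmetry assumption on the condensate, for every mass,
coupling, flux and rotation frequency $\Om<1/R$ at which the uniform field
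produces a condensate. It holds for every axially symmetric tube of radius
up to $R/4$, whatever its inner structure. We also determine the ground
state energy at large flux. There the ground state is not a single vortex.
For the thin tube at fixed mass its binding energy exceeds that of the
flux-compensating vortex by at least the asymptotic factor
$1/(1-\Om^2R^2)$.
\end{abstract}

\section{Introduction}

Rotation lowers the levels of a charged boson, and in a parallel magnetic
field the lowest level can reach zero while the wall of the system still
moves slower than light. Liu and Zahed \cite{LZ} proposed this as a mechanism
for pion condensation in heavy-ion collisions. Guo, Li, Mu and He \cite{GLMH}
included a $\phi^4$ repulsion and found by a variational calculation a
condensate in the form of one giant vortex. Bai and He \cite{BH} obtained a
giant vortex within the lowest Landau level and showed that phase fluctuations
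destroy its long-range order at nonzero temperature. Here we stay at zero
temperature and in the mean-field description.

Bordag and Voskresensky \cite{BV} raised the question of how the condensate
depends on the distribution of the magnetic flux. They compared a field
filling the cylinder with an infinitely thin tube carrying the same number
$\delta$ of flux quanta, and found the lower energy for the tube. Their
comparison is numerical. It is made at $mR=10$ and $\delta=50$ between two
states of definite orbital momentum, $l=50$ for the tube and $l=45$ for the
uniform field. A subsequent paper \cite{BV2} treats the single-particle levels
in these backgrounds.

Such a comparison does not determine the order of the ground states, because
the nonlinear problem can break axial symmetry. Indeed, Guo and Xiao \cite{GX}
found vortex lattices numerically in the uniform field at fixed norm, and
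symmetry breaking is a theorem for non-relativistic rotating gases
\cite{S,CPRY}. Nor is there a general monotonicity in the magnetic field to
appeal to, as Little--Parks oscillations show \cite{FPS}.

In the present paper we prove the inequality between the ground state energies
for all values of the parameters, and for tubes of any radius up to $R/4$. The
main observation is that outside a tube the locally preferred orbital momentum
equals $\delta$ plus $\Om^2R^2$ times the one preferred in the uniform field.
Hence the unknown ground state of the uniform field can be cut along a radius,
stretched in the angle, and used as a trial state for the tube. In addition we
find the ground state energy at large flux, with an error bound, and show that
there every single vortex misses it by a finite fraction.

Section 2 introduces the energy functional. Section 3 contains the comparison
theorem, its proof and the large-flux results. Two elementary calculations are
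placed in the Appendices.

\section{Basic formulas and notations}

\subsection{Energy in the rotating frame}

We use the model of \cite{BV}. The magnetic field is external and is given in
the resting frame by $e\vec A=\vec e_\vp\,\mu(r)/r$ with a bounded profile
$\mu$. A condensate which is static in the rotating frame has the energy per
unit length
\begin{equation}
E_{GP}=\int d^2x\Big[|(\nabla-ie\vec A)\phi|^2-\Om^2|\pa_\vp\phi|^2
+m^2|\phi|^2+\frac\lambda2|\phi|^4\Big],
\end{equation}
where $\lambda>0$ and $\phi=0$ at $r=R$. A dependence on $z$ would only add a
nonnegative term. We measure lengths in units of $R$, put
$\phi=u/(\sqrt\lambda R)$, and write
\begin{equation}
v=\Om R\in(0,1),\quad M=mR,\quad s=r^2,\quad g=1-v^2s,\quad L=-i\pa_\vp .
\end{equation}
Then $E_{GP}=E_\mu[u]/(\lambda R^2)$ with
\begin{equation}\label{E1}
E_\mu[u]=\int\Big[|\pa_ru|^2+\frac{|(L-\mu)u|^2}{s}-v^2|Lu|^2+M^2|u|^2
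+\frac12|u|^4\Big].
\end{equation}
Integrals without a differential are taken with respect to area in the unit
disc. Completing the square gives
\begin{equation}\label{E2}
E_\mu[u]=\int\Big[|\pa_ru|^2+\frac gs\,|(L-p)u|^2-W|u|^2+\frac12|u|^4\Big],
\end{equation}
\begin{equation}\label{pW}
p=\frac\mu g,\qquad W=\frac{v^2\mu^2}{g}-M^2 .
\end{equation}
Thus $p(r)$ is the orbital momentum preferred at radius $r$.

The ground state energy $\E_\mu\le0$ is the infimum of $E_\mu[u]$ over all
smooth complex $u(r,\vp)$ with compact support in $0<r<1$. For a bounded
magnetic field this is the infimum over $H^1_0$ of the disc, since a point has
zero capacity. For an infinitely thin tube it corresponds to the regularity
condition of \cite{BV}. A condensate exists if $\E_\mu<0$, and $\Om_{cr}$ is
the infimum of the frequencies at which this happens.

\subsection{Background fields}

Let $\delta>0$ be the flux in units of $2\pi/e$. It need not be an integer.
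We put
\begin{equation}
\gamma=v\delta .
\end{equation}
The \emph{uniform field} has $\mu=\delta s$ and ground state energy
$\E_{un}$. A \emph{flux tube of radius $R_s$} is any profile with
$\mu=\delta$ for $r\ge R_s/R$. The \emph{solenoids} of \cite{BV} are the
special case $\mu=\delta\min(1,sR^2/R_s^2)$. For $R_s=0$ this is the
\emph{flux line} $\mu\equiv\delta$, with ground state energy $\E_{line}$.

We write $x_\pm=\max(\pm x,0)$, $\Theta$ for the step function, and
$\av{\,\cdot\,}$ for the mean over $0\le\vp\le2\pi$.

\section{Flux tube and uniform field in the rotating frame}

\subsection{Comparison of the ground state energies}

\noindent{\bf Theorem 1.} {\it Let $0<\Om R<1$, $m\ge0$ and $\delta>0$ be
arbitrary, and let $\mu$ be any flux tube with flux $\delta$ and radius
$R_s\le R/4$. If $\E_{un}<0$, then}
\begin{equation}\label{main}
\E_\mu<\E_{un}.
\end{equation}
{\it In particular $\E_\mu\le\E_{un}$ for all parameters, and the critical
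frequency of the tube does not exceed that of the uniform field.}

\medskip
The proof occupies the next three subsections. Its trial states vanish for
$r\le1/4$, so the theorem also holds for a tube which the scalar field cannot
penetrate.

\subsection{Bounds on the condensate in the uniform field}

Assume $\E_{un}<0$. Since $g\ge1-v^2>0$, the functional for the uniform field
is coercive and weakly lower semicontinuous on $H^1_0$. It therefore has a
minimizer $u\ne0$, which we fix until the end of the proof. Its field equation
is uniformly elliptic with smooth coefficients, so $u$ is smooth up to the
wall. Put
\begin{equation}
U=\frac{\gamma^2s^2}{g},\qquad
T=\frac gs\Big|\Big(L-\frac{\delta s}g\Big)u\Big|^2\ge0 .
\end{equation}
Stationarity of \eqref{E2} in the direction $\zeta u$, with a real Lipschitz
function $\zeta(r)$, means
\begin{equation}\label{EL}
\int\Big\{\zeta\Big[|\pa_ru|^2+T-(U-M^2)|u|^2+|u|^4\Big]
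+\frac12\zeta'\,\pa_r|u|^2\Big\}=0 .
\end{equation}
For $\zeta=1$ this gives
\begin{equation}\label{EL1}
\E_{un}=-\frac12\int|u|^4,\qquad \int|\pa_ru|^2<\int(U-M^2)|u|^2 .
\end{equation}

Let $\tilde U=U$ for $r\ge1/2$ and $\tilde U=(U-M^2)_+$ for $r<1/2$, so that
$(U-M^2)_+\le\tilde U\le U$ everywhere. With $X=\int(1-s)\tilde U|u|^2$ we
claim
\begin{align}
\int(1-s)|u|^4+2\int|u|^2&\le X,\label{a}\\
\int_{s\ge1/2}\frac{|u|^2}{1-s}&\le X.\label{b}
\end{align}
The first bound follows from \eqref{EL} with $\zeta=1-s$, because then
$\frac12\int\zeta'\pa_r|u|^2=-\frac12\int(\Delta\zeta)|u|^2=2\int|u|^2$.

For the second we use the Hardy inequality
$\int|\pa_ru|^2\ge\int(-\Delta\eta/\eta)|u|^2$ for a positive radial
superharmonic $\eta$. It follows by expanding
$\int\eta^2|\pa_r(u/\eta)|^2\ge0$ for compactly supported $u$, and extends to
$H^1_0$ by Fatou's lemma. The choices $\eta=1-s^3$ and $\eta=\sqrt{1-s}$ give
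\begin{equation}\label{H}
\int|\pa_ru|^2\ge\int\frac{36s^2}{1-s^3}|u|^2,\qquad
\int|\pa_ru|^2\ge\int\frac{2-s}{(1-s)^2}|u|^2 .
\end{equation}

First, $U>4$ at $s=1/2$. Otherwise, since both $g$ and $(1-s)/g$ decrease
with $s$, we would have
\[
U\le16s^2\max\Big\{1,\frac1{2(1-s)}\Big\}\le\frac{36s^2}{1-s^3},
\]
and \eqref{H} would contradict \eqref{EL1}. Next,
\[
\frac{d^2}{ds^2}\ln\big[(1-s)^2U\big]
=-\frac2{s^2}-\frac2{(1-s)^2}+\frac{v^4}{g^2}<0 .
\]
So $(1-s)^2U$ is log-concave, exceeds $1$ at $s=1/2$, and vanishes at $s=1$.
Consequently $Z=(1-s)^{-2}-U$ changes sign exactly once in $(1/2,1)$, from
minus to plus, at some point $s_0$. Hence $(1-s)Z\le(1-s_0)Z$ for $s\ge1/2$.
By \eqref{EL1} and the second inequality in \eqref{H},
$\int_{s\ge1/2}Z|u|^2\le\int_{s<1/2}\tilde U|u|^2$. Therefore
\[
\int_{s\ge1/2}(1-s)Z|u|^2\le(1-s_0)\int_{s<1/2}\tilde U|u|^2
\le\int_{s<1/2}(1-s)\tilde U|u|^2 ,
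\]
which is \eqref{b}.

\subsection{Transfer of the condensate to the flux tube}

The preferred orbital momentum is $\delta/g$ outside the tube and
$\delta s/g$ in the uniform field. These are related by
\begin{equation}\label{key}
\frac\delta g=\delta+v^2\,\frac{\delta s}g .
\end{equation}
The function $W$ outside the tube exceeds that of the uniform field by
\begin{equation}
G=\frac{\gamma^2}g-U=\frac{\gamma^2(1-s^2)}g .
\end{equation}
Guided by \eqref{key}, we define for $0\le\vp\le2\pi$
\begin{equation}\label{w}
w_\alpha(r,\vp)=\chi(r,\vp)\,e^{i\delta\vp}\,u(r,v^2\vp+\alpha).
\end{equation}
The real factor $\chi$ vanishes at $\vp=0$ and $\vp=2\pi$, which makes
$w_\alpha$ single valued for all $\delta$ and $v$. We take
\begin{equation}\label{chi}
\chi=\frac{b\sin(\vp/2)}{\sqrt{1+b^2\sin^2(\vp/2)}},\quad
b=\sqrt{\sigma^{-2}-1},\quad \sigma=1-\rho^2,\quad \rho=\frac{(4r-1)_+}3 .
\end{equation}
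It vanishes for $r\le1/4$ and satisfies $|\nabla\chi|\le{\rm const}/(1-r)$.
Since $u=O(1-r)$, the function $w_\alpha$ is Lipschitz and vanishes on the
boundary of the annulus $1/4<r<1$. It is thus an admissible trial state, and
$\mu=\delta$ on its support.

Only three angular means of $\chi$ will enter,
\begin{equation}
h=\av{\chi^2},\qquad q=\av{(1-\chi^2)^2},\qquad k=\av{|\nabla\chi|^2}.
\end{equation}
In Appendix A we show that
\begin{equation}\label{hqk}
h=\rho^2,\qquad \frac q2\le\frac23(1-s),\qquad
k\le\begin{cases}1.91,&r\le1/2,\\[1mm]
2.26+\dfrac{0.77}{1-s}\,\Theta(s-\tfrac12),&r\ge1/2 .\end{cases}
\end{equation}

We now average the energy over $\alpha\in[0,2\pi]$. Rotational averaging of
transplanted trial functions was used for linear eigenvalue problems by
Laugesen and Siudeja \cite{LS}. By \eqref{key},
\[
\Big(L-\frac\delta g\Big)w_\alpha=e^{i\delta\vp}
\Big[v^2\chi\Big(L-\frac{\delta s}g\Big)u-i(\pa_\vp\chi)u\Big],
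\]
where $u$ and $Lu$ are evaluated at the angle $v^2\vp+\alpha$. The mixed term
in the squared modulus is $v^2\chi(\pa_\vp\chi)\,\pa_\alpha|u|^2$ and averages
to zero. Every other term of the energy is a factor built from $\chi$ times a
factor built from $u$, and the average replaces the former by its angular
mean. Using $g\le1$ in the term with $(\pa_\vp\chi)^2$, we get
\begin{align*}
\overline{E_\mu[w_\alpha]}\le\int\Big\{&h\Big[|\pa_ru|^2+v^4T
-(U+G-M^2)|u|^2\Big]\\
&+\frac12h'\,\pa_r|u|^2+k|u|^2+\frac12\av{\chi^4}|u|^4\Big\}.
\end{align*}
As in the energy splitting of Lassoued and Mironescu \cite{LM}, the field
equation removes the derivatives of $u$. We subtract \eqref{EL} with
$\zeta=h$, drop the term $-(1-v^4)hT\le0$, and use \eqref{EL1}. The result is
\begin{equation}\label{tr1}
\overline{E_\mu[w_\alpha]}-\E_{un}\le
\int\Big[(k-hG)|u|^2+\frac q2|u|^4\Big].
\end{equation}

The state \eqref{w} discards the part of the condensate near the axis. To make
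up for it we allow a small additional vortex $\psi=f(r)e^{in\vp}$. Here $n$ is
an integer, and $f$ is a real Lipschitz function which vanishes for $r\le1/4$
and obeys
\begin{equation}\label{f}
f^2\le G/100 .
\end{equation}
Take $w_\alpha+e^{i\beta}\psi$ as the trial state and average also over
$\beta$. The quadratic terms add, and the mean of
$|w_\alpha+e^{i\beta}\psi|^4$ is $|w_\alpha|^4+f^4+4f^2|w_\alpha|^2$. The mean
energy thus changes by $E_\mu[\psi]+2\int hf^2|u|^2$. Since $\E_\mu$ cannot
exceed a mean of trial energies, \eqref{tr1} and \eqref{f} give
\begin{equation}\label{tr2}
\E_\mu-\E_{un}\le E_\mu[\psi]
+\int\Big[(k-0.98\,hG)|u|^2+\frac q2|u|^4\Big].
\end{equation}

\subsection{Energy balance}

Add to the right side of \eqref{tr2} the nonnegative differences between the
two sides of \eqref{a} and of \eqref{b}, multiplied by $1.19$ and $0.77$
respectively. Since $1.19+0.77=2\cdot0.98$ and $1.19-\frac23>\frac12$, we find
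with \eqref{hqk}
\begin{equation}\label{bal}
\E_\mu-\E_{un}\le E_\mu[\psi]+\int\Big[Y|u|^2-\frac{1-s}2|u|^4\Big],
\end{equation}
where
\begin{equation}\label{Y}
Y=0.98\big[2(1-s)\tilde U-hG\big]-
\begin{cases}0.47,&r<1/2,\\ 0.12,&r\ge1/2 .\end{cases}
\end{equation}
To estimate the bracket we use $\tilde U\le U$ and
\begin{equation}
2(1-s)U-hG=\gamma^2\,\frac{1-s}g\,P(r),\qquad P=2r^4-\rho^2(1+r^2),
\end{equation}
where $0\le(1-s)/g\le1$. For $r\le1/4$ we have $P\le1/128$. For $r\ge1/4$,
\[
P=-\tfrac19(1-r)\,c(r),\qquad c(r)=2r^3+10r^2-7r+1 .
\]
There $c\ge\frac{21}2r^2-7r+1\ge-\frac16$, so that $P\le1/72$. For $r\ge1/2$
the cubic increases from $c(1/2)=1/4$, so that $P\le0$. Hence
\begin{equation}\label{Yb}
Y\le-0.12\quad(r\ge\tfrac12),\qquad
Y\le\frac{0.98\,\gamma^2}{72}-0.47\quad(r<\tfrac12).
\end{equation}

{\bf Case $\gamma^2\le34$ or $M^2\ge\gamma^2/12$.} Here $Y<0$ in the whole
disc. For $\gamma^2\le34$ this follows from \eqref{Yb}. For
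$M^2\ge\gamma^2/12$ note that $U\le\gamma^2/12$ for $r<1/2$, so that
$\tilde U=0$ there and \eqref{Y} is negative. We choose $\psi=0$. As $u\ne0$,
the right side of \eqref{bal} is strictly negative.

{\bf Case $\gamma^2>34$ and $M^2<\gamma^2/12$.} The integrand in \eqref{bal}
can be positive only for $r<1/2$, a region of area $\pi/4$. There it is at
most
\[
\frac{\gamma^2}{72}|u|^2-\frac38|u|^4\le\frac23\Big(\frac{\gamma^2}{72}\Big)^2 .
\]
In Appendix B we give a vortex $\psi$ which satisfies \eqref{f} and has
$E_\mu[\psi]\le-\pi\gamma^4/2600$. Thus
\[
\E_\mu-\E_{un}\le\pi\gamma^4\Big(\frac1{31104}-\frac1{2600}\Big)<0 .
\]
The two cases cover all parameters, and Theorem 1 is proved.

\subsection{Ground state at large flux}

We next determine the size of the effect for $\delta\gg1$. The relevant
quantity is the Thomas--Fermi energy, familiar from non-relativistic rotating
condensates \cite{CY,CPRY}. In the present model it reads
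\begin{equation}\label{TF}
\E^{TF}_\mu=-\frac12\int W_+^2
=-\frac\pi2\int_0^1\Big(\frac{v^2\mu^2}{1-v^2s}-M^2\Big)_+^2ds .
\end{equation}

\noindent{\bf Theorem 2.} {\it Fix $0<v<1$ and $0\le R_s/R\le1$. Let $\mu$ be
the solenoid of radius $R_s$ with flux $\delta\ge1$. Below, $C$ depends only
on $v$ and $R_s/R$.}

(i) {\it For all $M\ge0$,}
\begin{equation}\label{TFb}
\E^{TF}_\mu\le\E_\mu\le\E^{TF}_\mu+C\delta^{10/3}.
\end{equation}
{\it The lower bound holds for every profile.}

(ii) {\it Let $M\le\kappa\delta$ with a fixed $\kappa<v/\sqrt{1-v^2}$. There
is a constant $c_0>0$, independent of $\delta$ and $M$, such that every state
$f(r)e^{il\vp}$ has energy at least $\E^{TF}_\mu+c_0\delta^4$. In a ground
state, the largest share of $\int|u|^2$ carried by one orbital momentum is
$O(\delta^{-2/9})$ as $\delta\to\infty$.}

\medskip
{\bf Proof of (i).} By \eqref{E2},
\begin{equation}\label{ex}
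E_\mu[u]-\E^{TF}_\mu=\int\Big[|\pa_ru|^2+\frac gs|(L-p)u|^2+W_-|u|^2
+\frac12\big(|u|^2-W_+\big)^2\Big],
\end{equation}
which gives the lower bound. For the upper bound we use concentric layers, as
in the model of rotating helium of Landau and Lifshitz \cite{LL}. Let
$J=\lceil\delta^{1/3}\rceil$ and $r_j=j/J$. Put $u=0$ for $r\le r_1$. For
$r_j\le r\le r_{j+1}$ with $1\le j<J$ put
\[
u=\sqrt{W_+(r_j)}\;\min\{1,\ \delta\cdot(r-r_j),\ \delta\cdot(r_{j+1}-r)\}\;
e^{il_j\vp},
\]
where $l_j$ is an integer nearest to $p(r_j)$. For a solenoid,
$W_+\le C\delta^2$, $|W'|\le C\delta^2$ and $|p'|\le C\delta r$.

The strips where the minimum is less than $1$ have area at most $CJ/\delta$,
so the first term in \eqref{ex} contributes at most $C\delta^3J$. Since
$|l_j-p|/r\le C(J+\delta/J)$, the second contributes at most
$C\delta^2(J^2+\delta^2/J^2)$. The third term is at most $C\delta^4/J^2$,
because it is nonzero only in layers where $W$ changes sign. The fourth is at
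most $C\delta^4$ in the strips and in the central disc, and at most
$C\delta^4/J^2$ elsewhere. The total is bounded by
$C(\delta^3J+\delta^2J^2+\delta^4/J^2)\le C\delta^{10/3}$.

{\bf Proof of (ii).} Let $u=\sum_lu_l(r)e^{il\vp}$ be any state for which
\eqref{ex} is at most $\varepsilon^3\delta^4$, where $0<\varepsilon\le1$. For
a solenoid $dp/ds\ge v^2\delta$, so for each $l$ the ring
$|p-l|\le\varepsilon\delta$ has area at most $2\pi\varepsilon/v^2$. By the
last term of \eqref{ex} and the Cauchy--Schwarz inequality, the integral of
$|u|^2$ over this ring is at most $C\varepsilon\delta^2$. The same then holds
for $|u_l|^2$. Outside the ring, the second term of \eqref{ex} and Parseval's
identity bound the integral of $|u_l|^2$ by $\varepsilon\delta^2/(1-v^2)$.
Thus, using the last term of \eqref{ex} once more,
\[
\int|u_l|^2\le C\varepsilon\delta^2\quad\mbox{for all }l,\qquad
\int|u|^2\ge\int W_+-\sqrt{2\pi}\,\varepsilon^{3/2}\delta^2 .
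\]
The condition on $\kappa$ implies $\int W_+\ge c_1\delta^2$ with a constant
$c_1>0$. For a sufficiently small fixed $\varepsilon$ these inequalities
exclude a state with only one component, which is the first claim. By (i), a
ground state admits $\varepsilon=C\delta^{-2/9}$, which gives the second.

\medskip
{\bf Consequences.} For fixed $M$ and $\delta\to\infty$, eqs.\ \eqref{TF} and
\eqref{TFb} give
\begin{equation}\label{as}
\E_{line}\simeq-\frac\pi2\,\frac{\gamma^4}{1-v^2},\qquad
\E_{un}\simeq-\frac\pi2\,\gamma^4\int_0^1\frac{s^4\,ds}{(1-v^2s)^2},
\end{equation}
with relative errors $O(\delta^{-2/3})$. The ratio of these two expressions
tends to $5$ for $v\to0$ and to $1$ for $v\to1$. Hence \eqref{main} is sharp
in the following sense: $\E_{un}$ cannot be replaced there by $K\E_{un}$ with
a constant $K>1$.

In \cite{BV} the vortex with $l=\delta$ was identified as the ground state of
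the flux line, from a comparison at fixed $(\Om l)^2-m^2$. By \eqref{E1} its
energy is at least $-\frac\pi2(\gamma^2-M^2)_+^2$. At fixed $\Om$ the true
binding energy \eqref{as} is therefore larger by at least the asymptotic
factor $1/(1-\Om^2R^2)$, which is $4/3$ at $\Om R=1/2$.

Finally, \eqref{TF} is monotone in $|\mu|$. So every profile with
$|\mu|\le\delta$, in particular every nonnegative axially symmetric field of
flux $\delta\ge1$, satisfies
\begin{equation}
\E_\mu\ge\E_{line}-C\delta^{10/3},\qquad
\Om_{cr}R\ge\frac{M}{\sqrt{M^2+\delta^2}} ,
\end{equation}
with $C$ depending only on $v$. The flux line is thus optimal among all these
fields to leading order. The bound on $\Om_{cr}$ expresses that $W$ must be
positive somewhere. By \eqref{TFb}, every solenoid attains it in the limit
$\delta\to\infty$ at fixed $M/\delta$.

\section{Conclusion}

We have shown that concentrating a uniform magnetic field into a tube of
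radius at most $R/4$ always lowers the energy of the rotating scalar
condensate. This extends the numerical observation of \cite{BV} to all masses,
couplings and causal frequencies, to non-integer flux, to tubes of finite
radius, and to condensates of arbitrary shape. The last extension is
essential, since at large flux neither background has a single vortex as its
ground state.

We do not claim that the radius $R/4$ is optimal. For solenoids with
$R/4<R_s<R$, eq.\ \eqref{TFb} gives the same ordering only at sufficiently
large flux, under the condition on $M$ in Theorem 2(ii). The arrangement of
the vortices in the ground state is not determined by our estimates. As in
\cite{BV}, the magnetic field is external, and its own energy and the back
reaction of the condensate are left out. Whether a dynamical field would
concentrate into tubes remains a separate question.

\appendix

\section{Angular means of the cutoff}

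Let $S=\sin^2(\vp/2)$ and $D=1+b^2S$. Differentiating
$\av{[x(1-S)+yS]^{-1}}=(xy)^{-1/2}$ with respect to $x$ and $y$, and setting
$x=1$, $y=\sigma^{-2}$, gives
\[
\av{D^{-1}}=\sigma,\qquad \av{D^{-2}}=\frac{\sigma+\sigma^3}2,
\]
\[
\av{SD^{-3}}=\frac{\sigma^3(1+3\sigma^2)}8,\qquad
\av{(1-S)D^{-3}}=\frac{\sigma(3+\sigma^2)}8 .
\]
Since $1-\chi^2=1/D$, we obtain $h=1-\sigma=\rho^2$ and $q\le\sigma$. For
$r\ge1/4$ one has the identity
\begin{equation}\label{sig}
\frac1\sigma=\frac3{4(1-s)}+\frac1{4(1+\rho)(1+r)} .
\end{equation}
It implies $\sigma\le\frac43(1-s)$, which also holds for $r\le1/4$, where
$\sigma=1$. This proves the bound on $q$ in \eqref{hqk}.

For $r<1/4$ we have $k=0$. For $r>1/4$,
\[
|\nabla\chi|^2=\frac{b'^2S+b^2(1-S)/(4r^2)}{D^3},\qquad
b^2=\frac{\rho^2(1+\sigma)}{\sigma^2},\qquad
b'^2=\frac{64}{9\sigma^4(1+\sigma)} .
\]
Therefore
\begin{equation}
k=\frac89\,\frac{1+3\sigma^2}{\sigma(1+\sigma)}
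+\frac{\rho^2}{r^2}\,\frac{(1+\sigma)(3+\sigma^2)}{32\sigma}
\le\Big(\frac89+\frac{\rho^2}{8r^2}\Big)\Big(\sigma+\frac1\sigma\Big).
\end{equation}
The inequality holds term by term, and reduces to $\sigma(1-\sigma)^2\ge0$ and
$(1-\sigma)^3\ge0$. Three ranges now give \eqref{hqk}.
\begin{itemize}
\item For $r\le1/2$ we have $\rho/r\le2/3$ and $\sigma\ge8/9$, so
$k\le\frac{17}{18}\cdot\frac{145}{72}<1.91$.
\item For $s\le1/2$ we have $\rho\le r$ and $\sigma\ge4\sqrt2/9>5/8$, so
$k\le\frac{73}{72}\cdot\frac{89}{40}<2.26$.
\item For $s\ge1/2$ we use $\rho\le r$ and \eqref{sig} to get
$k\le\frac{73}{72}\big[\frac54+\frac3{4(1-s)}\big]<2.26+\frac{0.77}{1-s}$.
\end{itemize}

\section{Energy of the additional vortex}

Let $\gamma^2>34$ and $M^2<\gamma^2/12$. We take
\begin{equation}
n=\lceil\delta\rceil,\qquad f=\frac\gamma{10}F,\qquad F=(4r-1)_+(1-r).
\end{equation}
The maximum of $(4r-1)^2(1-r)$ on $[1/4,1]$ is $1$, attained at $r=3/4$. Hence
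$F^2\le1-r\le(1-s^2)/g$, and \eqref{f} holds. On this interval $F$ is
symmetric about $r=5/8$, and $1/r\le5-4r$. It follows that
\[
I=\int_0^1F^2r\,dr=\frac{81}{1024},\qquad
\int_0^1F'^2r\,dr=\frac{160}9\,I,\qquad
\int_0^1F^2\frac{dr}r\le4I .
\]
We insert $\psi$ in \eqref{E1} and use $(n-\delta)^2\le1$,
$v^2n^2\ge\gamma^2$, $f^2\le\gamma^2/100$ and $\frac{160}9+4<22$. This gives
\begin{equation}
E_\mu[\psi]\le2\pi I\,\frac{\gamma^2}{100}
\Big(22-\gamma^2+M^2+\frac{\gamma^2}{200}\Big).
\end{equation}
The last factor is less than
$\gamma^2\big(\frac{22}{34}-1+\frac1{12}+\frac1{200}\big)<-\gamma^2/4$. Thus
$E_\mu[\psi]\le-81\pi\gamma^4/204800<-\pi\gamma^4/2600$.

\end{document}
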